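\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ell}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Tp}{\operatorname{Tp}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\two}{\mathsf{2}}

\title[Conceptual completeness from Beth's theorem]{Conceptual completeness for continuous logic from Beth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

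\begin{abstract}
We give a short proof of the conceptual completeness theorem of Albert and Hart: if an interpretation of a metric theory $T$ in $T'$ induces an equivalence of their categories of models, then $T'$ is interpretable in $T^\eq$ over $T$. Specifically, we
\begin{enumerate}
\item apply Beth's theorem to see that $T'$ puts no new structure on the sorts of $T^\eq$,
\item apply it again, to a Henkin theory, to get one formula which codes all the points of a given sort of $T'$, and
\item read off an isometry between that sort and a sort of $T^\eq$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Makkai and Reyes \cite{MR} proved that if an interpretation of a first-order theory $T$ in a theory $T'$ induces an equivalence between the categories of models, then all of $T'$ can be found inside $T^\eq$. Their argument gives a separate job to each of the three properties that make up an equivalence; see also \cite[Section 4.4]{Br}. Roughly, essential surjectivity says that $T'$ proves no new theorems about the old sorts, fullness that it defines no new relations on them, and faithfulness that every new element can be described by old ones. In model theory, descriptions of this last kind go back to Gaifman's work on coordinatization; see \cite[Chapter 12]{Ho}.

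Albert and Hart extended the theorem to continuous logic in \cite[Theorem 7.5]{AH}; see also \cite[Theorem 10.5]{Ha}. Their main task is to embed a sort $\sS$ of $T'$ in a sort of $T^\eq$. They begin by proving that the old sorts are stably embedded. Given a formula relating $\sS$ to the old sorts, they approximate its instances to within $2^{-n}$ by finitely many formulas of $T$, combine the approximations by means of unions, a product and the forced limit of \cite{BU}, and pass to a quotient. A further ultrapower argument gives countably many formulas which separate the points of $\sS$, and $\sS$ embeds in the product of the corresponding quotients. Beth's theorem then finishes the proof.

Another method of embedding sorts appears in Ben Yaacov's work on reconstruction \cite[Sections 1 and 2]{BY}, where the hypothesis is that each point of one sort is definable from a point of another. He represents a point $c$ by the function $d(\cdot,c)$. For each precision he covers the type space by finitely many approximate definitions of this function. From these he builds a chain of quotient sorts which converges in the Hausdorff distance, and he uses forced limits to show that its limit is a sort.

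The aim of this paper is to do without these approximation schemes. We recall the setting in section \ref{sec:theories} and prove Beth's theorem in section \ref{sec:beth}; the rest takes three steps. First, fullness and Beth's theorem show that $T'$ induces no new structure on $T^\eq$ (Lemma \ref{lem:full}). Second, we name an arbitrary point $c$ of $\sS$ and add Henkin witnesses. Faithfulness implies that the witnesses lying in $T^\eq$ define $c$ implicitly, so Beth's theorem gives a single formula for $d(\cdot,c)$, valid for all $c$ at once (Lemma \ref{lem:faithful}). This is the new step. Third, one quotient turns that formula into an isometric embedding of $\sS$ (Lemma \ref{lem:embed}), and conceptual completeness follows as Theorem \ref{thm:main}. Stable embeddedness, separating families of formulas and limits of sorts play no part.

The division of labour is that of \cite{MR}. The representation of points by distance functions, with the resulting isometric embedding, is as in \cite{BY}, where tuples of witnesses are also used to code models. The final use of Beth's theorem, to define the image of a sort and to transport the symbols of $T'$, is as in \cite{AH}. We use no lemma from any of these works.

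\section{Metric Theories and Interpretations}\label{sec:theories}

\subsection*{Formulas and Models}

We work in many-sorted $[0,1]$-valued continuous logic \cite{BBHU,BU}. The sorts of a structure are non-empty complete metric spaces, and every symbol comes with a modulus of uniform continuity. Languages may be uncountable and theories may be incomplete. The models of a theory $(\Ell,T)$ and the elementary maps between them form the category $\Mod(\Ell,T)$.

By a \emph{formula} we mean a definable predicate, that is, a limit of finitary formulas which is uniform over all $\Ell$-structures. A formula can therefore involve countably many variables and constants. Formulas are closed under connectives and quantifiers, and sums of formulas are truncated at $1$. We write $\Tp_x(\Ell)$ for the compact Hausdorff space of types of $x$-tuples in $\Ell$-structures, and $\Tp_x(T)$ for the closed subspace of types realized in models of $T$. The formulas in $x$ are exactly the continuous functions $\Tp_x(\Ell)\to[0,1]$.

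A function $f$, given in every model of $T$, is \emph{$T$-definable} if $d(f(x),y)$ is given by a formula. Modulo $T$, substituting definable functions in a formula yields a formula, and we admit such functions as terms.

Apart from these facts we use only compactness, unions of elementary chains, the existence of $\aleph_1$-saturated elementary extensions, and the Tarski--Vaught test. We need the test in the following form: if $X\subseteq\N$, and every finitary formula $\psi(w)$ with parameters in $X$ attains its infimum over $\N$ at a point of $X$, then the closure of $X$ is an elementary substructure of $\N$.

\subsection*{Imaginaries}

The theory $(\Ell^\eq,T^\eq)$ is obtained by closing $(\Ell,T)$ under countable products, canonical parameters, definable sets and finite unions \cite[Section 7]{AH}. All we need to know is that it has the following sorts.
\begin{enumerate}
\item[(E1)] \textbf{Products.} For every sequence of sorts there is a sort which is their product, with function symbols for the projections.
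\item[(E2)] \textbf{Quotients.} If a formula $\rho$ is a pseudo-metric on $\sP$ in every model of $T^\eq$, there are a sort $\sQ$ and a function symbol $\pi:\sP\to\sQ$ with dense range such that $d(\pi x,\pi x')=\rho(x,x')$. This is the sort of canonical parameters of $\rho$, since $\sup_v|\rho(v,x)-\rho(v,x')|=\rho(x,x')$.
\item[(E3)] \textbf{Definable sets.} If a formula on $\sQ$ is, in every model of $T^\eq$, the distance to a non-empty closed set, there are a sort and a function symbol $\iota$ which maps this sort isometrically onto that set.
\item[(E4)] \textbf{Two points.} There is a sort $\two$ with a finitary formula $t(w)$ whose set of values is $\{0,1\}$. Take the union of the one-point sorts of canonical parameters of the constant formulas $0$ and $1$, and let $t$ be the distance to the first point.
\end{enumerate}

\subsection*{Interpretations}

\begin{definition}
An \emph{interpretation} $I:(\Ell,T)\to(\Ell',T')$ assigns sorts of $\Ell'$ to the sorts of $\Ell$, terms to the function symbols and formulas to the relation symbols, in such a way that the $\Ell$-structure $I^*\M'$ induced by any model $\M'$ of $T'$ is a model of $T$. This gives the \emph{forgetful functor} $I^*:\Mod(\Ell',T')\to\Mod(\Ell,T)$.

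Two interpretations $I,K:(\Ell,T)\to(\Ell',T')$ are \emph{equal} if they agree on sorts and agree modulo $T'$ on symbols. They are \emph{definably isomorphic} if there are $T'$-definable maps $I(\sS)\to K(\sS)$ which form an isomorphism $I^*\M'\to K^*\M'$ for every model $\M'$ of $T'$.
\end{definition}

Admitting definable predicates and functions, here and in the construction of $T^\eq$, is the reading used in the proof in \cite{AH}. There too a quotient is taken by a definable predicate, and the translations of symbols are the definable predicates supplied by Beth's theorem.

\section{Implicit Definability}\label{sec:beth}

Beth's theorem for continuous logic is well known; see for instance \cite[Chapter 4]{F}. We need a version in which the larger language may have more sorts, so we include the standard proof.

\begin{theorem}[Beth's Theorem]\label{thm:beth}
Let $\Ell_0\subseteq\Ell_1$, let $U$ be an $\Ell_1$-theory, and let $\varphi(x)$ be an $\Ell_1$-formula, where $x$ is a finite tuple of variables from sorts of $\Ell_0$. Suppose that every isomorphism between the $\Ell_0$-reducts of two models of $U$ preserves $\varphi$. Then $\varphi$ is equivalent modulo $U$ to an $\Ell_0$-formula.
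\end{theorem}

\begin{proof}
Let $\M$ and $\N$ be models of $U$, and let $f$ be a partial map between their $\Ell_0$-reducts which preserves $\Ell_0$-formulas. If $\psi$ is an $\Ell_0$-formula and $\psi(m,m')=0$ in $\M$, with $m$ in the domain of $f$, then $\inf_w\psi(fm,w)=0$ in $\N$. So by compactness, after replacing $\N$ with an $\Ell_1$-elementary extension, we can extend $f$ to the whole $\Ell_0$-reduct of $\M$, still preserving $\Ell_0$-formulas.

Now suppose that $a\in\M$ and $b\in\N$ have the same $\Ell_0$-type. Start with $a\mapsto b$ and extend the map and its inverse alternately, $\omega$ times. The completed unions of the two elementary chains are models of $U$, and their $\Ell_0$-reducts are isomorphic by a map sending $a$ to $b$. Hence $\varphi(a)=\varphi(b)$.

Thus $\varphi$ is constant on the fibres of the restriction map $\Tp_x(U)\to\Tp_x(\Ell_0)$. As a continuous map between compact Hausdorff spaces, this map has closed image and is a quotient map onto it. So $\varphi$ induces a continuous function on the image. By Tietze's theorem this extends to a continuous function $\Tp_x(\Ell_0)\to[0,1]$, which is the required formula.
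\end{proof}

\section{Conceptual Completeness}\label{sec:cc}

Throughout this section, $I:(\Ell,T)\to(\Ell',T')$ is an interpretation for which $I^*$ is an equivalence of categories.

\subsection*{The Joint Theory}

We place $T'$ and $T^\eq$ side by side and glue them along $I$.

\begin{definition}
The language $\Ell^+$ is the disjoint union of $\Ell'$ and $\Ell^\eq$, together with function symbols $e_\sS:\sS\to I(\sS)$ and $e_\sS^{-1}:I(\sS)\to\sS$ for every sort $\sS$ of $\Ell$. The theory $T^+$ consists of $T'$, $T^\eq$, and sentences saying that these maps are mutually inverse and carry each symbol of $\Ell$ to its interpretation under $I$. We call the sorts of $\Ell^\eq$ the \emph{old} sorts.
\end{definition}

A model of $T^+$ is thus a triple $(\M',\E,e)$, where $\M'\models T'$, $\E\models T^\eq$ and $e:\E|_\Ell\to I^*\M'$ is an isomorphism. The maps $e_\sS$ are isometries when $I$ sends metric symbols to metric symbols. In general, the metrics $I(d_\sS)$ and $d_{I(\sS)}$ are uniformly equivalent modulo $T'$ by compactness, and this supplies moduli for the new symbols.

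\begin{lemma}\label{lem:full}
Every model of $T^\eq$ expands to a model of $T^+$. Every $\Ell^+$-formula in finitely many variables of old sorts is equivalent modulo $T^+$ to an $\Ell^\eq$-formula. In particular, every $T^+$-definable function between old sorts is $T^\eq$-definable.
\end{lemma}

\begin{proof}
The first assertion holds because $I^*$ is essentially surjective. For the second, let $(\M'_1,\E_1,e_1)$ and $(\M'_2,\E_2,e_2)$ be models of $T^+$ and let $\sigma:\E_1\to\E_2$ be an isomorphism. Since $I^*$ is full and faithful, the isomorphism $e_2\sigma e_1^{-1}:I^*\M'_1\to I^*\M'_2$ equals $I^*\tau$ for an isomorphism $\tau:\M'_1\to\M'_2$. Then $(\tau,\sigma)$ is an isomorphism of $\Ell^+$-structures, so $\sigma$ preserves every $\Ell^+$-formula in variables of old sorts, and Theorem \ref{thm:beth} applies. The third assertion follows from the first two, applied to $d(f(x),y)$.
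\end{proof}

\subsection*{Coding the New Sorts}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:faithful}
For every sort $\sS$ of $\Ell'$ there are an old sort $\sP$ and an $\Ell^+$-formula $\varphi(z,x)$ on $\sS\times\sP$ such that, for every point $y$ of sort $\sS$ in a model of $T^+$,
\begin{equation}\label{eq:code}
\inf_x\,\sup_z\,|d(z,y)-\varphi(z,x)|=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $C_0=\{c\}$, where $c$ is a new constant of sort $\sS$. Obtain $C_{n+1}$ from $C_n$ by adding, for each finitary $\Ell^+(C_n)$-formula $\psi(w)$ in one variable, a new constant $w_\psi$, its \emph{witness}. Let $C=\bigcup_nC_n$, and let $U$ be $T^+$ together with the Henkin axioms
\[
\psi(w_\psi)=\inf_w\psi(w).
\]
Let $A\subseteq C$ be the set of constants of old sorts. We claim that if $\N_1$ and $\N_2$ are models of $U$, then any isomorphism $\sigma$ between their $\Ell^+(A)$-reducts sends $c^{\N_1}$ to $c^{\N_2}$.

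First, every finitary $\Ell^+(C)$-sentence $\theta$ has the same value in $\N_1$ and $\N_2$. If not, after composing with a connective we may assume that these values are $0$ and $1$. Let $a\in A$ be the witness of $|t(w)-\theta|$, where $w$ has sort $\two$. Then $t(a)$ is $0$ in $\N_1$ and $1$ in $\N_2$, although $\sigma$ preserves it.

By the Tarski--Vaught test, the closure of $\{b^{\N_1}:b\in C\}$ is an elementary substructure $\M$ of $\N_1$. By the previous paragraph, $b^{\N_1}\mapsto b^{\N_2}$ extends by continuity to an elementary map $h:\M\to\N_2$. The $\Ell^+$-elementary maps $h$ and $\sigma|_\M$ agree on the constants in $A$, hence by density on all the old sorts of $\M$. Since they commute with $e$, they also agree on the sorts in the range of $I$. As $I^*$ is faithful, they agree on every sort of $\Ell'$. So $\sigma(c^{\N_1})=h(c^{\N_1})=c^{\N_2}$, as claimed.

By the claim, Theorem \ref{thm:beth} applies to $\Ell^+(A)\subseteq\Ell^+(C)$ and the formula $d(z,c)$. It gives an $\Ell^+$-formula $\varphi$ and constants $a_0,a_1,\ldots\in A$ such that
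\[
U\models\ \sup_z\,|d(z,c)-\varphi(z,a_0,a_1,\ldots)|=0.
\]
Let $\sP$ be the product (E1) of the sorts of the $a_n$, and regard $\varphi$ as a formula on $\sS\times\sP$ by way of the projections.

Finally, let $y$ be a point of sort $\sS$ in a model $\N$ of $T^+$. In an $\aleph_1$-saturated elementary extension of $\N$ all the relevant infima are attained, so we can interpret $c$ as $y$ and choose witnesses recursively to get a model of $U$. Hence \eqref{eq:code} holds in the extension, and therefore in $\N$.
\end{proof}

\begin{lemma}\label{lem:embed}
For every sort $\sS$ of $\Ell'$ there are an old sort $J(\sS)$ and a $T^+$-definable isometry $j_\sS$ of $\sS$ onto $J(\sS)$.
\end{lemma}

\begin{proof}
Take $\sP$ and $\varphi$ from Lemma \ref{lem:faithful}. By Lemma \ref{lem:full},
\[
\rho(x,x')=\sup_z|\varphi(z,x)-\varphi(z,x')|
\]
is given by an $\Ell^\eq$-formula, which is a pseudo-metric on $\sP$ in every model of $T^\eq$. Let $\pi:\sP\to\sQ$ be the quotient (E2).

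In a model of $T^+$, the map $\pi a\mapsto\varphi(\cdot,a)$ identifies $\sQ$ isometrically with the closure of the set of functions $\varphi(\cdot,a)$ in the supremum metric. By \eqref{eq:code}, this closure contains $d(\cdot,y)$ for every $y$ in $\sS$. Since $\sup_z|d(z,y)-d(z,y')|=d(y,y')$, the map $y\mapsto d(\cdot,y)$ is an isometric embedding $j:\sS\to\sQ$. It is definable because $\pi$ has dense range:
\[
d(jy,q)=\inf_x\bigl(d(jy,\pi x)+d(\pi x,q)\bigr),\qquad
d(jy,\pi x)=\sup_z|d(z,y)-\varphi(z,x)|.
\]

The image of $j$ is non-empty, and it is closed because $\sS$ is complete. The distance from $q$ to the image is $\inf_yd(jy,q)$. By Lemma \ref{lem:full} this is given by an $\Ell^\eq$-formula, which is the distance to a non-empty closed set in every model of $T^\eq$. So (E3) provides an old sort $J(\sS)$ and an isometry $\iota$ of $J(\sS)$ onto the image of $j$. Put $j_\sS=\iota^{-1}j$. It is definable since $d(j_\sS y,u)=d(jy,\iota u)$.
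\end{proof}

\subsection*{The Interpretation}

\begin{theorem}[Conceptual Completeness]\label{thm:main}
Suppose that $I:(\Ell,T)\to(\Ell',T')$ is an interpretation and that $I^*$ is an equivalence of categories. Then there is an interpretation $J:(\Ell',T')\to(\Ell^\eq,T^\eq)$ for which $JI$ is the inclusion of $(\Ell,T)$ in $(\Ell^\eq,T^\eq)$. More precisely, $JI$ is equal to the inclusion if $I$ is injective on sorts, and is definably isomorphic to it in any case.
\end{theorem}

The distinction is forced: if $I$ sends two sorts to the same sort then so does $JI$, and the statement in \cite{AH} can only be understood up to isomorphism.

\begin{proof}
For each sort $\sS$ of $\Ell'$ take $J(\sS)$ and $j_\sS$ from Lemma \ref{lem:embed}, with one exception: if $I$ is injective on sorts and $\sS=I(\sS_0)$, take $J(\sS)=\sS_0$ and $j_\sS=e_{\sS_0}^{-1}$. Write $j$ for the family of these maps. Their inverses are $T^+$-definable as well; for an isometry this is because $d(j^{-1}u,y)=d(u,jy)$.

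For a relation symbol $R$ and a function symbol $f$ of $\Ell'$, put
\[
J(R)=R\circ j^{-1},\qquad J(f)=j\circ f\circ j^{-1}.
\]
These are $T^+$-definable and involve only old sorts, so they are $T^\eq$-definable by Lemma \ref{lem:full}.

Let $\E$ be any model of $T^\eq$, and expand it to a model $(\M',\E,e)$ of $T^+$. By construction, $j:\M'\to J^*\E$ is an isomorphism. Hence $J^*\E$ is a model of $T'$, and $J$ is an interpretation. Moreover the composite
\[
\E|_\Ell\xrightarrow{\ e\ }I^*\M'\xrightarrow{\ I^*j\ }I^*J^*\E=(JI)^*\E
\]
is an isomorphism. Its components are $T^+$-definable maps between old sorts, so they are $T^\eq$-definable by Lemma \ref{lem:full}. If $I$ is injective on sorts they are identity maps, and $JI$ is equal to the inclusion.
\end{proof}

\begin{remark}
We close with three observations about the proof.
\begin{enumerate}
\item The work done in \cite{AH} and \cite{BY} by finite covers and forced limits is done here, once, by the compactness of the type space and Tietze's theorem in the last paragraph of the proof of Theorem \ref{thm:beth}. The Henkin axioms make this possible, because they turn the condition that a family of elements is dense in an elementary submodel into a consequence of a first-order theory.
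\item Each sort of $T'$ is isometric to a definable subset of one quotient of one product of old sorts. In particular, if $I$ sends metric symbols to metric symbols, then so does $J$.
\item Finite unions enter the argument only through the sort $\two$, and this sort cannot be omitted. If $T$ is the theory of a one-point space, then products, quotients and definable sets give only one-point sorts, whereas $T'$ may add a sort consisting of two named points.
\end{enumerate}
\end{remark}

\begin{thebibliography}{9}

\bibitem{AH} J.-M. Albert and B. Hart, \emph{Metric logical categories and conceptual completeness for first order continuous logic}, arXiv:1607.03068, 2016.

\bibitem{BY} I. Ben Yaacov, \emph{Star sorts, Lelek fans, and the reconstruction of non-$\aleph_0$-categorical theories in continuous logic}, arXiv:2203.02184, 2022.

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in Model theory with applications to algebra and analysis, Vol.~2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315--427.

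\bibitem{BU} I. Ben Yaacov and A. Usvyatsov, \emph{Continuous first order logic and local stability}, Trans. Amer. Math. Soc. 362 (2010), 5213--5259.

\bibitem{Br} S. Breiner, \emph{Scheme representation for first-order logic}, arXiv:1402.2600, 2014.

\bibitem{F} I. Farah, B. Hart, M. Lupini, L. Robert, A. Tikuisis, A. Vignati and W. Winter, \emph{Model theory of $\mathrm{C}^*$-algebras}, Mem. Amer. Math. Soc. 271 (2021), no.~1324.

\bibitem{Ha} B. Hart, \emph{An introduction to continuous model theory}, arXiv:2303.03969, 2023.

\bibitem{Ho} W. Hodges, \emph{Model theory}, Encyclopedia Math. Appl. 42, Cambridge University Press, 1993.

\bibitem{MR} M. Makkai and G. E. Reyes, \emph{First order categorical logic}, Lecture Notes in Math. 611, Springer, 1977.

\end{thebibliography}

\end{document}
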